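# A Short Proof of the Explicit Solution for the Two-Bidder All-Pay Auction

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper gives an elementary proof of Ding's (2026) formula for the equilibrium of the two-bidder all-pay auction with arbitrarily distributed independent private values, including its uniqueness. The proof rests on one comparison: raising one bidder's high bids moves the allocation at least as much as lowering the rival's high bids by the same amount. Since neither deviation is profitable, the matching between the bidders' quantiles follows at once, and the usual payment argument then gives the bids. No differential equation is solved and no smoothness of the equilibrium has to be established. The standard no-gap and common-support properties come out as consequences.

## 1 Introduction

This paper revisits the all-pay auction between two bidders whose values are private and independent. Amann and Leininger (1996) analyze it when values have positive densities, and Siegel (2014) when there are finitely many types. For the finite case, Chen, Lu and Bai (2025) obtain closed forms. Ding (2026, Theorem 1) covers all bounded value distributions without an atom at zero, giving a formula for the equilibrium bids and proving that the equilibrium is unique. The purpose here is to prove that theorem, in the same generality, by a shorter route.

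The hard part of the theorem is the matching equation, which says which quantile of one bidder submits the same bid as a given quantile of the other. Ding's proof starts from a lemma, taken from earlier work, on the gaps, atoms, supports and monotonicity of equilibrium bids. It then shows that the bid functions are convex and that the matching function and its inverse are locally absolutely continuous. These facts justify first-order conditions and a chain rule almost everywhere, and the resulting differential equation integrates to the matching equation.

The idea of the present proof is to obtain the integrated equation directly. Only the difference between the two bids decides who wins. A small raise by one bidder can therefore be compared with a small cut by the other, and the comparison yields the matching equation (Lemma 2). It works for any bid distributions, so nothing has to be known beforehand about gaps, atoms, supports, or which bidder bids zero. What remains is a single bidder's incentive constraint. The only analytic tools are monotone convergence, a change of variables, and Riemann sums of a monotone function.

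Lemma 2 is closely related to several earlier results. As Ding notes, the matching equation appears for smooth distributions in Kirkegaard (2008, equation (7)). Zheng (2019) characterizes the bid distributions for arbitrary type distributions by a pair of integral equations. Lu, Lu and Riis (2026, Lemma 5) differentiate those equations and obtain the identity of Lemma 2 at the zero bid. The identity is thus known, but these derivations all pass through first-order conditions. I have not found the derivation by paired deviations in the literature. It shares with the strategically zero-sum view of the auction (Moulin and Vial, 1978; Pavlov, 2023) the device of dividing payoffs by values, so that one bidder's gain in winning probability is the other's loss.

The other ingredients are standard. The quantile representation and its proof (Lemma 1) follow Ding (2026, Lemma 2), and the verification of the formula is the usual single-crossing check, also used there. Recovering bids from winning probabilities is the payment argument of Myerson (1981). All three are proved in full below, and no result from the auction literature is assumed.

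Section 2 states the theorem and explains the argument. Section 3 concludes. The complete proofs are in the Appendix.

## 2 The Equilibrium Formula

Bidders 1 and 2 have independent private values $v_1,v_2$. The c.d.f. $F_i$ of $v_i$ has bounded support in $\mathbb R_+$ and satisfies $F_i(0)=0$. Bids are nonnegative, simultaneous and always paid. A bid $x$ wins against a bid $y$ with probability
$$
w(x,y)=\mathbf 1\{x>y\}+\tfrac12\mathbf 1\{x=y\}.
$$
Note that $w$ is a nondecreasing function of $x-y$ and that $w(x,y)+w(y,x)=1$. Throughout, $j$ denotes the rival of $i$.

A profile of possibly mixed strategies generates two independent value–bid pairs $(v_1,B_1)$ and $(v_2,B_2)$. Let $G_i$ be the c.d.f. of $B_i$, and let $W_i(b)=\mathbb E\,w(b,B_j)$ be bidder $i$'s probability of winning with bid $b$. The profile is a Bayesian Nash equilibrium (BNE) if each $B_i$ almost surely maximizes $v_iW_i(b)-b$. Since $v_i>0$ almost surely, this means that with probability one
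$$
W_i(b)-W_i(B_i)\le \frac{b-B_i}{v_i}\qquad\text{for all }b\ge0. \tag{1}
$$
Taking $b=0$ gives $B_i\le v_i$, so equilibrium bids are bounded.

Define the quantile functions of values and of bids by
$$
Q_i(p)=\inf\{v\ge0:F_i(v)\ge p\},\qquad a_i(p)=\inf\{b\ge0:G_i(b)\ge p\},\qquad p\in[0,1].
$$
Both are nondecreasing and vanish at $0$, and $Q_i(p)>0$ for $p>0$. (The value of $Q_i(0)$ is only a convention.) For $b\ge0$, we have $a_i(p)\le b$ if and only if $p\le G_i(b)$, and likewise for $Q_i$ and $F_i$. Let $U$ be uniform on $[0,1]$.

**Lemma 1 (Sorting).** *In any BNE, $(v_i,B_i)$ has the same joint distribution as $(Q_i(U),a_i(U))$.*

The proof is in Appendix A.1. The lemma reduces uniqueness to identifying the two functions $a_1$ and $a_2$.

Following Ding, set
$$
S_i(p)=\int_p^1\frac{dt}{Q_i(t)},\qquad p\in[0,1].
$$
This is finite for $p>0$, while $S_i(0)$ may be infinite. It is a continuous, strictly decreasing bijection from $[0,1]$ onto $[0,S_i(0)]$. Label the bidders so that $S_1(0)\ge S_2(0)$, and put
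$$
\psi=S_1^{-1}\circ S_2,\qquad \alpha=\psi(0),\qquad
\phi(p)=\begin{cases}0,&p\in[0,\alpha],\\ S_2^{-1}(S_1(p)),&p\in(\alpha,1].\end{cases}
$$
Thus $\alpha=0$ if $S_1(0)=S_2(0)$, and $\alpha=S_1^{-1}(S_2(0))\in(0,1)$ otherwise. The map $\psi$ is an increasing homeomorphism from $[0,1]$ onto $[\alpha,1]$. It is the inverse of the restriction of $\phi$ to $[\alpha,1]$, which Ding writes as $\phi^{-1}$. In particular,
$$
\phi(p)\le q\iff p\le\psi(q)\qquad\text{for all }p,q\in[0,1]. \tag{2}
$$

**Theorem 1 (Ding, 2026).** *Let*
$$
b_1(p)=\begin{cases}0,&p\in[0,\alpha],\\[2pt] \displaystyle\int_\alpha^pQ_2(\phi(s))\,ds,&p\in(\alpha,1],\end{cases}
\qquad
b_2(q)=\int_0^qQ_1(\psi(s))\,ds. \tag{3}
$$
*It is a BNE for bidder $i$, at quantile $p$ and hence value $Q_i(p)$, to bid $b_i(p)$. Moreover, in every BNE the pair $(v_i,B_i)$ has the joint distribution of $(Q_i(U),b_i(U))$, for $i=1,2$.*

**Remark 1.** In terms of values, the strategy has type $v$ draw a bid from the conditional distribution of $b_i(U)$ given $Q_i(U)=v$. Randomization can occur only at atoms of $F_i$.

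The proof of the theorem, given in Appendix A.3, turns on the following identity.

**Lemma 2 (Balance).** *In any BNE,*
$$
S_1(G_1(b))=S_2(G_2(b))\qquad\text{for every }b\ge0. \tag{4}
$$

The proof is in Appendix A.2, and its idea is as follows. Measured in winning probability, a unit of bid costs bidder $i$ the amount $1/v_i$. By Lemma 1, raising all of bidder $i$'s bids above $b$ by $\varepsilon$ therefore costs $\varepsilon S_i(G_i(b))$ in expectation. Cutting all of bidder $j$'s bids above $b+\varepsilon$ by $\varepsilon$ saves $\varepsilon S_j(G_j(b+\varepsilon))$. Whatever the cut would hand to bidder $i$, the raise would capture too. So if the saving exceeded the cost, one of the two deviations would be profitable. Letting $\varepsilon$ vanish and exchanging the bidders gives (4).

Identity (4) says that $G_1=\psi\circ G_2$, so bidder 1 at quantile $p$ bids the same as bidder 2 at quantile $\phi(p)$. Once ties are excluded, bidder 1 at quantile $p$ wins with probability $\phi(p)$. Winning probabilities determine payments, and in an all-pay auction the payment is the bid. This produces (3).

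In (3), both $b_2$ on $[0,1]$ and $b_1$ on $[\alpha,1]$ increase continuously and strictly from $0$, and they end at the same point $\bar b$ (Step 1 of Appendix A.3). The properties from which earlier proofs begin can therefore be read off the theorem.

**Corollary 1.** *In every BNE, both bid distributions have support $[0,\bar b]$ and no atom at a positive bid, and $G_1(0)=\alpha$, $G_2(0)=0$.*

**Example 1.** Let $v_1=1$ and $v_2=2$ with certainty. Then (4) reads $1-G_1(b)=\frac12(1-G_2(b))$. Before any bid has been computed, this shows that bidder 1 bids zero at least half of the time. Here $\alpha=\frac12$ and $\phi(p)=\max\{2p-1,0\}$, and (3) gives the familiar solution $b_1=\phi$, $b_2(q)=q$.

## 3 Conclusion

The matching equation of the two-bidder all-pay auction follows from comparing one bidder's raise with the other's cut. Deriving it first removes the regularity analysis from the proof of Ding's theorem, and atoms and gaps in the value distributions need no separate treatment.

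The comparison itself only requires that two particular deviations be unprofitable. It therefore gives $\mathbb E[\mathbf 1\{B_1>b\}/v_1]=\mathbb E[\mathbf 1\{B_2>b\}/v_2]$ for correlated private values as well. Lemma 1 and the payment step do rely on independence, so the formula is not claimed beyond that case.

## A Omitted proofs

### A.1 Proof of Lemma 1

If $b$ is optimal at value $v>0$ and $b'$ is optimal at $v'>v$, then
$$
\frac{b'-b}{v'}\le W_i(b')-W_i(b)\le\frac{b'-b}{v},
$$
which forces $b'\ge b$. Hence, for any $x,y\ge0$, at least one of the events $\{v_i\le x,\,B_i>y\}$ and $\{v_i>x,\,B_i\le y\}$ has probability zero. It follows that
$$
\Pr(v_i\le x,\,B_i\le y)=\min\{F_i(x),G_i(y)\}=\Pr(Q_i(U)\le x,\,a_i(U)\le y).\qquad\blacksquare
$$

### A.2 Proof of Lemma 2

By Lemma 1, for each bidder and each $b\ge0$,
$$
\mathbb E\left[\frac{\mathbf 1\{B_i>b\}}{v_i}\right]=\int_{G_i(b)}^1\frac{dt}{Q_i(t)}=S_i(G_i(b)). \tag{A.1}
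$$
Fix $b\ge0$ and $\varepsilon>0$, and consider the two unilateral deviations
$$
B_i^+=B_i+\varepsilon\mathbf 1\{B_i>b\},\qquad B_j^-=B_j-\varepsilon\mathbf 1\{B_j>b+\varepsilon\}.
$$
At every realization, the cut loses no more than the raise gains:
$$
w(B_j,B_i)-w(B_j^-,B_i)\;\le\;w(B_i^+,B_j)-w(B_i,B_j). \tag{A.2}
$$
Indeed, the right side is nonnegative. If the left side is nonzero, then $B_j>b+\varepsilon$ and $B_i\ge B_j-\varepsilon>b$. In that case both bids are moved, and both sides equal $w(B_i+\varepsilon,B_j)-w(B_i,B_j)$.

Apply (1) to each deviation and take expectations. With (A.1) and (A.2), this gives
$$
\varepsilon S_j(G_j(b+\varepsilon))\le\mathbb E\big[W_j(B_j)-W_j(B_j^-)\big]\le\mathbb E\big[W_i(B_i^+)-W_i(B_i)\big]\le\varepsilon S_i(G_i(b)).
$$
Divide by $\varepsilon$ and let $\varepsilon\downarrow0$. Monotone convergence in (A.1) yields $S_j(G_j(b))\le S_i(G_i(b))$, with infinite values allowed. Exchanging $i$ and $j$ proves (4). $\blacksquare$

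### A.3 Proof of Theorem 1

**Step 1: $b_1=b_2\circ\phi$.** Both sides vanish on $[0,\alpha]$. For $p>\alpha$, the equation $S_2(\phi(p))=S_1(p)$ says that the measure $ds/Q_1(s)$ gives $(p,1]$ the same finite mass as $dr/Q_2(r)$ gives $(\phi(p),1]$. So $\phi:(\alpha,1]\to(0,1]$ carries the first measure to the second, and
$$
b_1(p)=\int_\alpha^pQ_1(s)Q_2(\phi(s))\frac{ds}{Q_1(s)}=\int_0^{\phi(p)}Q_1(\psi(r))Q_2(r)\frac{dr}{Q_2(r)}=b_2(\phi(p)).
$$

**Step 2: (3) is a BNE.** The functions $b_2$ on $[0,1]$ and $b_1$ on $[\alpha,1]$ are continuous and strictly increasing. By Step 1 they have the same range $[0,\bar b]$. The bid $\bar b$ wins with probability one, so higher bids can be ignored.

Bidder 1 at quantile $p$ who bids $b_2(r)$, $r\in[0,1]$, wins with probability $r$ and earns
$$
Q_1(p)r-b_2(r)=\int_0^r\big[Q_1(p)-Q_1(\psi(s))\big]\,ds.
$$
By (2), the integrand is nonnegative for $s<\phi(p)$ and nonpositive for $s>\phi(p)$. Hence $b_2(\phi(p))=b_1(p)$ is optimal.

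Bidder 2 at quantile $q>0$ who bids $b_1(r)$, $r\in[\alpha,1]$, earns at most
$$
Q_2(q)r-b_1(r)=Q_2(q)\alpha+\int_\alpha^r\big[Q_2(q)-Q_2(\phi(s))\big]\,ds,
$$
with equality when $r>\alpha$. By the same sign argument, this expression is maximized at $r=\psi(q)>\alpha$. Hence $b_1(\psi(q))=b_2(q)$ is optimal.

**Step 3: in any BNE, $a_1=a_2\circ\phi$.** Lemma 2 gives $G_1=\psi\circ G_2$ on $[0,\infty)$. So by (2), for all $p\in[0,1]$ and $b\ge0$,
$$
a_1(p)\le b\iff p\le\psi(G_2(b))\iff\phi(p)\le G_2(b)\iff a_2(\phi(p))\le b.
$$

**Step 4: in any BNE, $a_2=b_2$ on $[0,1)$.** Put $k(q)=Q_1(\psi(q))$ for $q>0$ and $k(0)=0$. Then $k$ is bounded and nondecreasing, and $b_2(q)=\int_0^qk(s)\,ds$.

By Lemma 1, for almost every $p$ the bid $a_1(p)$ is optimal for bidder 1 at value $Q_1(p)$. Let $D$ be the image under $\phi$ of the set of such $p$ in $(\alpha,1]$. Then $D$ is dense in $[0,1]$. By Step 3, for every $q\in D$ the bid $a_2(q)$ is optimal for bidder 1 at value $k(q)>0$.

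A bidder with positive value never optimally bids at an atom of the rival's bid distribution, because an arbitrarily small raise increases the winning probability by at least half the mass of the atom. Since $D$ is dense, $a_2$ is therefore constant on no nondegenerate interval. So $a_2$ is strictly increasing, and $W_1(a_2(r))=r$ for all $r\in[0,1]$.

For $q<q'$ in $D\cup\{0\}$, it follows that
$$
k(q)(q'-q)\le a_2(q')-a_2(q)\le k(q')(q'-q). \tag{A.3}
$$
The right inequality holds because value $k(q')$ does not gain by bidding $a_2(q)$. The left one holds because value $k(q)$ does not gain by bidding $a_2(q')$, and it is trivial when $q=0$.

Fix $q\in D$, and sum (A.3) over a partition of $[0,q]$ with points in $D\cup\{0\}$ and mesh at most $\delta$. As $a_2(0)=0$, this places $a_2(q)$ between the left and right Riemann sums of $k$. These sums also enclose $b_2(q)$, and they differ by at most $\delta k(1)$. Since $\delta>0$ is arbitrary, $a_2=b_2$ on $D$. Because $a_2$ is monotone, $b_2$ is continuous and $D$ is dense, the equality extends to $[0,1)$.

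Finally, Steps 1, 3 and 4 give $a_1=a_2\circ\phi=b_2\circ\phi=b_1$ on $[0,1)$. By Lemma 1, in every BNE the pair $(v_i,B_i)$ has the distribution of $(Q_i(U),b_i(U))$, for $i=1,2$. $\blacksquare$
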